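# The Hochs–Mathai index is an APS index: a proof by the method of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Wang proved that, for a proper action of a Lie group, the Atiyah–Patodi–Singer (APS) problem on a cocompact manifold with boundary is Fredholm, and that for a deformed Dirac operator its index equals the Hochs–Mathai index. We prove both statements at once, using one integral estimate and one linear homotopy. No product structure and no boundary regularity theory are needed.

## 1. Statements and background

### Setting

Let $G$ be a Lie group, not necessarily connected or unimodular. It acts properly and isometrically on the even-dimensional Riemannian manifolds $M$ and $N$ below. A set is *cocompact* if it is closed and invariant and has compact quotient.

Let $E=E^+\oplus E^-$ be an equivariant graded Hermitian Clifford module, with $c(\xi)^*=-c(\xi)$ and $c(\xi)^2=-|\xi|^2$. Let $\nabla$ be an invariant Hermitian Clifford connection and $D=\sum c(e_j)\nabla_{e_j}$ its Dirac operator. Twisted Spin$^c$ Dirac operators are examples.

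A *cut-off function* is a smooth $f\ge0$ that vanishes identically on no orbit, and whose support meets each cocompact set in a compact set. Consider the sections $fs$, with $s$ smooth, invariant and cocompactly supported. Their closures in $L^2$ and $H^1$ are denoted $\mathbf H^0_f$ and $\mathbf H^1_f$. Let $P_f$ be the orthogonal projection of $L^2$ onto $\mathbf H^0_f$.

Let $M$ be cocompact, with boundary $\Sigma$ and inward unit normal $\nu=e_n$. The boundary operator is
$$A_0=-\sum_{j<n}c(\nu)c(e_j)\nabla_{e_j}+\kappa,\qquad \kappa=\tfrac12\sum_{j<n}\langle\nabla_{e_j}e_j,\nu\rangle .$$
It is even, formally self-adjoint, and anticommutes with $c(\nu)$; see [Gi]. By Lemma 3 below, $P_fA_0$ is essentially self-adjoint in $\mathbf H^0_f(\Sigma,E^+)$ with discrete spectrum. Let $P_{\ge0,f}$ be its nonnegative spectral projection.

**Theorem 1** ([W, Theorem 4.1]). *The following operator is Fredholm:*
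$$P_fD^+:\{\phi\in\mathbf H^1_f(M,E^+):P_{\ge0,f}(\phi|_\Sigma)=0\}\longrightarrow \mathbf H^0_f(M,E^-).$$

Now let $M$ be a cocompact smooth domain in a complete manifold $N$ without boundary. Let $\Phi:N\to\mathfrak g$ be smooth and equivariant. Assume that the vector field $v(x)=\Phi(x)^N_x$ vanishes only in the interior of $M$. In [W], $N$ is symplectic and $\Phi$ is dual to the momentum map.

For a positive smooth invariant function $h$ with $h|_M=1$, put
$$w=hv,\qquad Z=ic(w),\qquad D_T=D+TZ,\qquad A_T=A_0-Tc(\nu)Z .$$
Since $w$ is tangent to $\Sigma$, the operator $A_T$ has the three properties listed for $A_0$. It defines a projection $P_{\ge0,f,T}$ in the same way. The Clifford relations give
$$DZ+ZD=i\sum_j c(e_j)c(\nabla_{e_j}w)-2i\nabla_w. \tag{1}$$
For $\xi\in\mathfrak g$, the derivative $\nabla_{\xi^N}$ differs from the Lie derivative by a bundle map. So (1) acts on invariant sections as an invariant bundle endomorphism $B$. The growth condition on $h$ is:

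**(H)** There are a cocompact set $K$ and a constant $C_0$ such that, outside $K$,
$$C_0|w|^2\ge1,\qquad \operatorname{Re}\langle Bs,s\rangle\ge-C_0|w|^2|s|^2\quad\text{for all smooth invariant }s.$$

The rescaling of [HM, §6.2, Proposition 6.6], which is the one used in [W], has these properties. Section 6 also constructs such an $h$ directly.

**Theorem 2** ([W, Theorem 5.5]). *Assume (H). For all large $T$, the closure of $P_fD_T^+$ on $N$ and the APS problem for $P_fD_T^+$ on $M$ are Fredholm, and*
$$\operatorname{ind}P_fD^+_{N,T}=\operatorname{ind}\bigl(P_fD^+_{M,T},\,P_{\ge0,f,T}\bigr).$$

The left side is the Hochs–Mathai type index. Wang defines its domain using the norm $(\|\phi\|_{L^2}^2+\|D_T\phi\|_{L^2}^2)^{1/2}$, without $P_f$. Section 5 shows that this gives the same operator whenever Wang's index is defined.

### Earlier proofs

For compact groups, Theorem 2 is due to Ma and Zhang [MaZ, §1.4]. Wang proves Theorem 1 first for product metrics, by identifying the adjoint problem. The general case then uses a second-order boundary problem, an $H^2$ estimate, and a perturbation of the metric. For Theorem 2, Wang deforms to a product metric, cuts and pastes, and patches together estimates from [HM] and [MaZ].

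The shortest earlier route I know to identities of this type is that of Loizides and Song [LS], for a compact group. It uses the splitting theorem of Bär and Ballmann [BB, Theorem 8.17], which deforms the transmission condition into APS conditions. That theorem assumes a compact hypersurface. It also rests on their theory of maximal domains, boundary regularity and adjoint boundary conditions, which supplies the Fredholm property beforehand.

### What is new

The theorems are Wang's. The contribution here is the proof, which has three steps.

1. A modular twist removes $f$ and $P_f$ exactly, with no error terms.
2. One divergence identity gives the elliptic estimate at the boundary, the estimate at infinity, and the vanishing of the kernel outside $M$.
3. We deform the boundary condition *before* knowing that the APS problem is Fredholm. The deformation is $1+tS$ for an explicit $S$ with $S^2=0$, and the estimate holds along it. This yields the Fredholm property and the index formula together. A dimension count then identifies the cokernels, replacing boundary regularity.

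The modular twist goes back to Bunke's appendix to [MZ]; see also [MZ, Remark 2.9]. Deforming the transmission condition is the idea of the splitting theorem in [BB]. A version for local boundary conditions appears in [WXY, §4].

The analytic inputs are the Lichnerowicz formula, interior elliptic regularity, Rellich's lemma, and two facts about bounded operators between Hilbert spaces [Hö, Proposition 19.1.3 and Theorem 19.1.5]:

- **(F1)** If $\|u\|\le C\|Fu\|+\|Ju\|$ with $J$ compact, then $F$ has finite-dimensional kernel and closed range.
- **(F2)** Along a norm-continuous path of operators with finite-dimensional kernel and closed range, the index, valued in $\mathbb Z\cup\{-\infty\}$, is constant.

## 2. Removing the cut-off function

Let $X$ be any of our manifolds, including $\Sigma$. Fix a left Haar measure. Define the positive character $\delta$ by $\int\varphi(gk)\,dg=\delta(k)^2\int\varphi(g)\,dg$, so that $d(g^{-1})=\delta(g)^2dg$. Put
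$$a(x)=\Bigl(\int_G f(gx)^2dg\Bigr)^{1/2},\qquad \chi=f/a .$$
Then $a(gx)=\delta(g)a(x)$, and therefore
$$\int_G\chi(g^{-1}x)^2dg=\int_G\delta(g)^2\chi(gx)^2dg=1. \tag{2}$$
For integrable or nonnegative $\varphi$, Fubini's theorem now gives
$$\int_X\varphi=\int_X\chi(x)^2\int_G\varphi(gx)\,dg\,dx. \tag{3}$$

Call a section $u$ *twisted* if $u(gx)=\delta(g)\,g\,u(x)$. Equivalently, $u=as$ with $s$ invariant, and then $fs=\chi u$. Let $\Gamma(X)$ be the space of smooth twisted sections with cocompact support. Let $\mathcal L(X)$ be the Hilbert space of measurable twisted sections with
$$\|u\|^2=\int_X\chi^2|u|^2<\infty .$$
A subscript on this norm will indicate the domain of integration. For cocompact $X$, let $\mathcal H^1(X)$ be the twisted Sobolev space with squared norm $\|u\|^2+\|\nabla u\|^2$.

For $\psi\ge0$, formula (3) gives
$$\int_X\psi|u|^2=\int_X\chi^2\psi^G|u|^2,\qquad\text{where }\ \psi^G(x)=\int_G\delta(g)^2\psi(gx)\,dg \tag{4}$$
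is an invariant function. By (2) and (4), $\|u\|$ does not depend on $f$.

Taking $\psi$ continuous and compactly supported shows that $\|u\|$ controls the ordinary $L^2$ norm on every compact set. Conversely, over a cocompact set, $\|u\|$ only involves $u$ on a compact set. The same holds for $\nabla u$. So Rellich's lemma and interior elliptic estimates apply over cocompact sets as they do over compact ones.

For a compactly supported section $\phi$, define the twisted section
$$(\operatorname{Av}\phi)(x)=\int_G\delta(g)\,g^{-1}\phi(gx)\,dg .$$
Averaging commutes with invariant differential operators. For $u\in\mathcal L(X)$, formula (3) gives
$$(u,\operatorname{Av}\phi)=\int_X\langle u,\phi\rangle. \tag{5}$$

If $u$ has cocompact support, then $u=\operatorname{Av}(\chi^2u)$ by (2). Approximate $\chi^2u$ by smooth sections supported in a fixed compact set, and average them. Locally, only a compact set of $g$ contributes. Hence *a cocompactly supported twisted section that is locally $L^2$, or locally $H^1$, is a limit of elements of $\Gamma(X)$ in the corresponding norm, with supports in a fixed cocompact set.*

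It follows that $u\mapsto\chi u$ is a unitary map $\mathcal L(X)\to\mathbf H^0_f$. For cocompact $X$ it is also an isomorphism $\mathcal H^1(X)\to\mathbf H^1_f$, by (4) with $\psi=|d\chi|^2$.

**Lemma 3.** *Let $Q$ be an invariant first-order differential operator on $E$ over $X$, with symbol $\sigma(d\varphi)=[Q,\varphi]$.*

*(a) Suppose $Y$ is $a^2$ times a smooth invariant vector field with cocompact support. If $\nu_X$ is the inward normal, then*
$$\int_X\chi^2\operatorname{div}Y=-\int_{\partial X}\chi^2\langle Y,\nu_X\rangle .$$

*(b) For $u\in\Gamma(X)$ we have $P_fQ(\chi u)=\chi Qu$.*

*(c) Suppose $X$ is complete without boundary, $Q$ is formally self-adjoint, and $\sigma(\xi)^2=-|\xi|^2$. Then $Q$ is essentially self-adjoint on $\Gamma(X)$. If $X$ is cocompact, the closure has domain $\mathcal H^1(X)$ and discrete spectrum.*

*Proof.* (a) The value of $Y(\chi^2)$ at $gx$ is $\delta(g)^2Y_x(\chi^2\circ g)$. By (2), its integral over $G$ is $Y_x(1)=0$. So $\int_XY(\chi^2)=0$ by (3). Now apply the ordinary divergence theorem to $\chi^2Y$.

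(b) For $u'\in\Gamma(X)$, define a complex vector field by $Y(\varphi)=\langle\sigma(d\varphi)u,u'\rangle$. As in (a),
$$\int_X\langle Q(\chi u)-\chi Qu,\chi u'\rangle=\tfrac12\int_XY(\chi^2)=0 .$$

(c) This is the usual argument for complete manifolds, as in [GL, §1]. By (b), $Q$ is symmetric. Let $u\in\operatorname{dom}Q^*$. Testing against $\operatorname{Av}\phi$ and using (5) shows that $Qu=Q^*u$ as distributions. So $u$ is locally $H^1$.

Exhaust $X$ by compact sets $X_k$ and put $\zeta_k=\max\{0,1-\operatorname{dist}(\cdot,GX_k)\}$. These functions are invariant and $1$-Lipschitz, and have cocompact support by completeness. Thus $\zeta_ku\to u$ in the graph norm. Each $\zeta_ku$ is in turn a graph limit of elements of $\Gamma(X)$. The last assertion follows from the elliptic estimate and Rellich's lemma. ∎

By (b), the map $u\mapsto\chi u$ carries $D_T$ and $A_T$ to $P_fD_T$ and $P_fA_T$. It commutes with restriction to $\Sigma$, so it also matches the APS conditions. From now on we work with $D_T$ and $A_T$ on twisted sections.

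## 3. The estimate

In §§3–4, $M$ is a cocompact domain in a complete $N$, and $V=\overline{N\setminus M}$. We assume (H), but nothing further about the zeros of $w$. In particular we allow $N$ cocompact, $K=N$ and $w=0$. Put $\varepsilon_M=1$ and $\varepsilon_V=-1$, so that $\varepsilon_X\nu$ points into $X$.

Normal geodesics give an invariant collar $U=\Sigma\times[-\ell,\ell]$, with normal coordinate $r\ge0$ in $M$. Choose a smooth invariant $\rho:N\to[0,1]$ with cocompact support, equal to $1$ near $K\cup M\cup U$. For $X=M,V,N$, let $W(X)\subset\mathcal L(X)$ be the completion of $\Gamma(X)$ for
$$\|u\|_W^2=\int_X\chi^2\Bigl(\tfrac12\rho^2|\nabla u|^2+(1-\rho^2)|Du|^2+(1+|w|^2)|u|^2\Bigr).$$
Then $W(M)=\mathcal H^1(M)$, and $D_T:W(X)\to\mathcal L(X)$ is bounded. By Rellich's lemma, restriction to $K\cap X$ is compact from $W(X)$ to the norm $\|\cdot\|_{K\cap X}$.

**The boundary form.** By Lemma 3(c), $\mathcal L(\Sigma)$ has an orthonormal basis $(\varphi_j)$ with $A_T\varphi_j=\lambda_j\varphi_j$, each $\varphi_j$ being a section of $E^+$ or of $E^-$. On the collar, use parallel transport in $r$ to write $u(r)=\sum u_j(r)\varphi_j$. On either half of $U$, the squared $\mathcal H^1$ norm is equivalent to
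$$\sum_j\int\bigl(|u_j'|^2+(1+\lambda_j^2)|u_j|^2\bigr)\,dr, \tag{6}$$
with constants depending on $T$. To see this, compute with a cut-off function independent of $r$. By cocompactness, replacing the metric and connection by those pulled back from $\Sigma$ gives an equivalent norm. Finally, $\operatorname{dom}A_T=\mathcal H^1(\Sigma)$.

We use the elementary inequality
$$|y(0)|^2\le\int_0^\ell\bigl(2|y||y'|+\ell^{-1}|y|^2\bigr)\,dr$$
twice. Applied to $u$, it gives
$$\|u\|_\Sigma^2\le C\|u\|\,(\|u\|+\|\rho\nabla u\|), \tag{7}$$
with $C$ independent of $T$. Applied to each $u_j$, it bounds $\sum|\lambda_j||u_j(0)|^2$ by a multiple of (6). So the quadratic form
$$q(u|_\Sigma)=\sum_j\lambda_j|u_j(0)|^2$$
is continuous on $W(M)$ and on $W(V)$. For smooth $u$ it equals $(A_Tu,u)_\Sigma$.

**Proposition 4.** *There is $T_0$ such that, for $T\ge T_0$, $X\in\{M,V\}$ and $u\in W(X)$,*
$$\|u\|_W^2\le\|D_Tu\|^2+\varepsilon_X\,q(u|_\Sigma)+C_T\|u\|^2_{K\cap X}. \tag{8}$$
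*If $w$ has no zero in $V$, the last term can be omitted for $X=V$.*

*Proof.* By continuity we may take $u\in\Gamma(X)$. Put $b(u)=\operatorname{Re}\langle(DZ+ZD)u,u\rangle$. Writing $u=as$, we have $b(u)=a^2\operatorname{Re}\langle Bs,s\rangle$, because the term $-2i\,w(a)s$ arising from (1) contributes nothing to the real part.

Define real vector fields by
$$\langle Y_0,\xi\rangle=\operatorname{Re}\langle\nabla_\xi u+c(\xi)Du,u\rangle,\qquad \langle Y_1,\xi\rangle=\operatorname{Re}\langle c(\xi)Zu,u\rangle .$$
By the Lichnerowicz formula, $R=D^2-\nabla^*\nabla$ is a bundle endomorphism. Differentiating gives
$$\operatorname{div}Y_0=|\nabla u|^2-|Du|^2+\langle Ru,u\rangle,\qquad \operatorname{div}Y_1=b(u)-2\operatorname{Re}\langle Du,Zu\rangle .$$
Hence $Y=\rho^2Y_0+TY_1$ satisfies
$$\begin{aligned}|D_Tu|^2+\operatorname{div}Y={}&\rho^2|\nabla u|^2+(1-\rho^2)|Du|^2+T^2|w|^2|u|^2+Tb(u)\\&+\rho^2\langle Ru,u\rangle+2\rho\,Y_0(\rho).\end{aligned} \tag{9}$$
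On $\Sigma$ we have $\rho=1$ and $\nabla_\nu+c(\nu)D_T=\kappa-A_T$. So Lemma 3(a) gives
$$\int_X\chi^2\operatorname{div}Y=\varepsilon_X\,q(u|_\Sigma)-\varepsilon_X(\kappa u,u)_\Sigma .$$

Integrate (9) against $\chi^2$. There are three error terms: $(\kappa u,u)_\Sigma$ and the two terms on the second line of (9). The quantities $\kappa$, $\rho^2R$ and $d\rho$ are bounded, by cocompactness, and $|Y_0|\le C|u||\nabla u|$. Using (7), the errors total at most $\frac12\|\rho\nabla u\|^2+C\|u\|^2$. Thus, with $C_1>0$ independent of $T$,
$$\|D_Tu\|^2+\varepsilon_X\,q(u|_\Sigma)\ge\|u\|_W^2+\int_X\chi^2\Bigl[\bigl((T^2-1)|w|^2-C_1\bigr)|u|^2+Tb(u)\Bigr].$$

On $K$ the bracket is at least $-C_T|u|^2$. Outside $K$, condition (H) bounds it below by
$$(T^2-1-C_0C_1-C_0T)\,|w|^2|u|^2,$$
which is nonnegative for large $T$. This proves (8).

If $w$ has no zero in $V$, then on the cocompact set $K\cap V$ both $1/|w|$ and $B$ are bounded. After increasing $C_0$, the inequalities in (H) hold on all of $V$. The bracket is then nonnegative throughout $V$ for large $T$. ∎

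## 4. The homotopy

Fix $T\ge T_0$. Let $\Pi$ be the spectral projection of $A_T$ for $[0,\infty)$ on $E^+$ and for $(0,\infty)$ on $E^-$. Since $c(\nu)$ is odd and anticommutes with $A_T$, it exchanges $\ker\Pi$ and $\operatorname{ran}\Pi$.

Let $D_N$, $D_M$ and $D_V$ denote $D_T$ on the respective domains
$$W(N),\qquad \{u\in W(M):u|_\Sigma\in\ker\Pi\},\qquad \{u\in W(V):u|_\Sigma\in\operatorname{ran}\Pi\}.$$
Thus $D_M^+$ is the APS problem of §1.

**Proposition 5.** *The three operators are Fredholm, and*
$$\operatorname{ind}D_N^+=\operatorname{ind}D_M^+ +\operatorname{ind}D_V^+ .$$
*The operator $D_N$ is the closure of $D_T|_{\Gamma(N)}$, and $(\operatorname{ran}D_X)^\perp=\ker D_X$ for $X=M,V$.*

*Proof.* **Step 1: the uncut manifold.** For $u\in\Gamma(N)$, add the estimates (8) on $M$ and $V$. The boundary terms cancel, leaving
$$\|u\|_W^2\le\|D_Tu\|^2+C_T\|u\|_K^2 .$$
So $\|\cdot\|_W$ is equivalent to the graph norm, and $D_N$ is the closure of $D_T|_{\Gamma(N)}$. It is self-adjoint by Lemma 3(c). By (F1) it is therefore Fredholm, with index $0$ as an ungraded operator.

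Regard elements of $\mathcal W=W(M)\oplus W(V)$ as sections on $N$ with two traces, $u(0+)$ and $u(0-)$. Lemma 3(a) and continuity give Green's formula on $W(M)$ and $W(V)$:
$$(D_Tu,u')-(u,D_Tu')=-\varepsilon_X\,(c(\nu)u,u')_\Sigma . \tag{10}$$
If the two traces of $u\in\mathcal W$ agree, the boundary terms against any $u'\in\Gamma(N)$ cancel. Then $u\in\operatorname{dom}D_N^*=W(N)$. Hence
$$W(N)=\{u\in\mathcal W:u(0+)=u(0-)\}.$$

**Step 2: a nilpotent operator.** Choose $\eta\in C_c^\infty(-\ell,\ell)$ with $\eta(0)=1$. Define $Su$ to be zero outside the collar, and inside it put
$$(Su)(r)=\begin{cases}\eta(r)\,\Pi\,u(-r),&r>0,\\ \eta(r)\,(1-\Pi)\,u(-r),&r<0.\end{cases}$$
The projections only delete terms from (6), so $S$ is bounded on $\mathcal W$. It preserves the grading. Since $\Pi(1-\Pi)=0$, we have $S^2=0$. Thus $1+tS$ is invertible, with inverse $1-tS$.

Let $\mathcal W_0=\operatorname{dom}D_M\oplus\operatorname{dom}D_V$, a closed subspace of $\mathcal W$. An element $u\in\mathcal W_0$ has traces $\alpha=u(0+)\in\ker\Pi$ and $\beta=u(0-)\in\operatorname{ran}\Pi$. The traces of $u_t=(1+tS)u$ are
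$$u_t(0+)=\alpha+t\beta,\qquad u_t(0-)=\beta+t\alpha .$$
They agree at $t=1$. Conversely, if $y\in W(N)$ has trace $\gamma$, then $(1-S)y$ has traces $(1-\Pi)\gamma$ and $\Pi\gamma$, so it lies in $\mathcal W_0$. Therefore $1+S:\mathcal W_0\to W(N)$ is an isomorphism.

**Step 3: continuity.** Consider the norm-continuous path
$$F_t=D_T(1+tS):\mathcal W_0\to\mathcal L(N),\qquad 0\le t\le1,$$
where $D_T$ acts separately on $M$ and $V$. Add the estimates (8) for $u_t$. The sections $\alpha$ and $\beta$ involve disjoint sets of basis vectors, and $q(\alpha)\le0\le q(\beta)$. So the boundary terms sum to
$$q(\alpha+t\beta)-q(\beta+t\alpha)=(1-t^2)\bigl(q(\alpha)-q(\beta)\bigr)\le0 .$$
It follows that
$$(1+\|S\|)^{-2}\|u\|_W^2\le\|u_t\|_W^2\le\|F_tu\|^2+C_T\|u_t\|_K^2 .$$

By (F1) and (F2), the graded parts $F_t^\pm$ have finite-dimensional kernel, closed range and constant index. At $t=1$ they are $D_N^\pm$ composed with isomorphisms. Hence $F_0^\pm=D_M^\pm\oplus D_V^\pm$ is Fredholm, with index $\operatorname{ind}D_N^\pm$.

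**Step 4: the cokernels.** The right side of (10) vanishes on $\operatorname{dom}D_M$ and on $\operatorname{dom}D_V$, because $c(\nu)$ exchanges $\ker\Pi$ and $\operatorname{ran}\Pi$. So $\ker F_0\subset(\operatorname{ran}F_0)^\perp$. Since $\operatorname{ind}F_0=\operatorname{ind}D_N=0$, these two spaces have the same finite dimension. They are therefore equal. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Here $w$ has no zero in $V$. For $u\in\operatorname{dom}D_V$ we have $q(u|_\Sigma)\ge0$, so Proposition 4 gives $\|u\|_W\le\|D_Vu\|$. Thus $\ker D_V=0$. By Proposition 5, $D_V$ is invertible and $\operatorname{ind}D_N^+=\operatorname{ind}D_M^+$. ∎

**Comparison with Wang's domain.** Let $m\ge0$ be the continuous invariant function with $m^2=(|d\chi|^2)^G$. By Lemma 3(b), the decomposition $D_T(\chi u)=\chi D_Tu+c(d\chi)u$ is orthogonal. So by (4), the square of Wang's norm of $\chi u$ is
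$$\|u\|^2+\|D_Tu\|^2+\|mu\|^2 .$$
If $m\le C(1+|w|)$, as holds for rapidly growing $h$, this is equivalent to $\|u\|_W^2$.

In general, differential operators are closable, so Wang's domain has a continuous injection $\iota$ into $W(N)^+$, with dense image. Wang's operator is $D_N^+\iota$. If it is Fredholm, then so is $\iota$, because $D_N^+$ is. The image of $\iota$ is then closed, so $\iota$ is onto. Thus Wang's operator is $D_N^+$ whenever its index is defined.

**Proof of Theorem 1.** It suffices to extend the metric and $(E,c,\nabla)$ invariantly to the double $N=M\cup_\Sigma M'$. Indeed, $N$ is cocompact, hence complete, and Proposition 5 applies with $w=0$ and $K=N$. By §2, the choice of cut-off function is irrelevant. The extension is standard, and we recall it.

Over $M'$ take copies of $TM$ and $E$, reversing the grading and replacing $c$ by $-c$. Along $\Sigma$, glue the tangent bundles by the reflection $\nu\mapsto-\nu$, and glue the modules by $c(\nu)$. These gluings respect Clifford multiplication. Normal geodesics, and parallel transport along them, define smooth structures across $\Sigma$. We obtain an equivariant Euclidean bundle $\mathcal T$ on $N$ and a graded Hermitian Clifford module $E$ for it.

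The tautological isomorphism $\tau:TN\to\mathcal T$ is continuous, and smooth on each half. Extend $\tau|_M$ smoothly to $N$, and average the translates of the extension with weight $\chi(g^{-1}x)^2dg$. By (2), the result $\tau_1$ is invariant and equals $\tau$ on $M$.

Take a smooth invariant $\theta:N\to[0,1]$, equal to $1$ near $M$ and supported where $|\tau_1\tau^{-1}-1|<1$. Then $\theta\tau_1+(1-\theta)\tau$ is a smooth equivariant isomorphism $TN\to\mathcal T$. It extends the metric and the Clifford multiplication from $M$ to $N$.

Finally, Hermitian Clifford connections form an affine space over the sections of a vector bundle. So the connection on $M$ can be extended and averaged in the same way. ∎

## 6. Remarks

**Existence of $h$.** Take a locally finite invariant partition of unity $\psi_0,\psi_1,\dots$ with cocompact supports and $\psi_0=1$ near $M$. Put
$$1/h=k=\psi_0+\sum_{j\ge1}\epsilon_j\psi_j,\qquad \epsilon_j>0 .$$
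Let $B_1$ be the endomorphism $B$ for $h=1$, so that $B=hB_1+ic(dh)c(v)$. For $j\ge1$, $|v|$ has a positive lower bound on $\operatorname{supp}\psi_j$. So if the $\epsilon_j$ decrease fast enough, then outside $\operatorname{supp}\psi_0$,
$$k(1+m)\le|v|,\qquad k|B_1|+|dk||v|\le|v|^2 .$$
These inequalities give $1+m\le|w|$ and $|B|\le|w|^2$ there. This proves (H), together with the bound on $m$ used in §5.

**Independence of $T$.** The space $W(N)$ does not depend on $T$, and $D_T$ is norm-continuous in $T$. So the common index in Theorem 2 is constant for $T\ge T_0$. This recovers [W, Corollary 5.10].

**Independence of $f$.** By §2, different cut-off functions give unitarily equivalent APS problems, for every $G$ and every $T$. In particular, the spectral flow used at the end of [W, §4] to describe the dependence on $f$ is always zero.
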